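\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\xeps}{x^\eps}
\newcommand{\xepsd}{\dot{x}^\eps}
\newcommand{\xepsdd}{\ddot{x}^\eps}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Esh}{\mathcal{E}_{\mathrm{sh}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rfin}{\mathcal{R}_{\mathrm{finite}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\piz}{\pi_Z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
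\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the vanishing inertia limit]{A short proof of the vanishing inertia limit for finite dimensional rate-independent systems with nonautonomous dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gidoni and Riva on the quasistatic limit of finite dimensional systems with inertia, time-dependent dry friction and a translation invariant energy. The proof rests on one estimate, which bounds the speed and the path length of a dynamic solution in terms of its distance from equilibrium at an earlier time. No analysis of jumps is needed, two assumptions are removed, and the limit evolution is always absolutely continuous. We also show that a non-explosion condition, used tacitly in the original proof, cannot be omitted.
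\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}\label{sec:intro}

A system with dry friction that is loaded slowly is expected to move as if it had no mass. Once time is rescaled so that the loading takes place on a fixed interval $[0,T]$, the equation of motion is
\begin{equation}\label{eq:intro_dyn}
\eps^2\M\xepsdd(t)+\eps\V\xepsd(t)+\partial_v\RR(t,\xepsd(t))+D_x\EE(t,\xeps(t))\ni0,
\end{equation}
and one asks whether its solutions approach, as $\eps\to0^+$, those of the rate-independent system
\begin{equation}\label{eq:intro_stat}
\partial_v\RR(t,\dot x(t))+D_x\EE(t,x(t))\ni0 .
\end{equation}

For quadratic energies, questions of this kind were treated in \cite{MMP,MPM}. Gidoni and Riva \cite{GR} proved uniform convergence in a finite dimensional framework designed for the soft crawlers of \cite{Gid}. There the viscosity $\V$ may vanish, the dissipation $\RR$ depends on time and may constrain the velocity to a cone, and the energy $\EE$ is uniformly convex only in the shape variables. Riva, Scilla and Solombrino later studied nonconvex energies \cite{RSS1} and infinite dimensional spaces \cite{RSS2}. Their dissipation potentials are autonomous and finite, and to our knowledge the proof in \cite{GR} is the only one available in the generality considered here. Statements and numbering from \cite{GR} refer to the arXiv version of July 2020.

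That proof extracts a limit of bounded variation and then studies it as a possibly discontinuous evolution. It develops a calculus for the variation associated with a time-dependent $\RR$, proves upper and lower energy inequalities for the one-sided limits by lower semicontinuity and specially chosen Riemann sums, and excludes jumps through a regularity theorem for energetic solutions. Uniform convergence is recovered at the end.

\subsubsection*{The idea of the proof}
We replace these steps by an estimate on the dynamic solutions themselves: for $s\le t$,
\begin{equation}\label{eq:intro_key}
\eps|\xepsd(t)|+\int_s^t|\xepsd|\dd\tau\le C\Big(\eps|\xepsd(s)|+\St(s,\xeps(s))+a(s,t)\Big).
\end{equation}
Here $\St$ measures by how much the elastic force exceeds what friction can balance, and $a(s,t)$ is the integral over $[s,t]$ of a fixed summable function. Along a subsequence, the first two terms on the right vanish in the limit for almost every $s$. Thus \eqref{eq:intro_key} gives at once the uniform convergence, the vanishing of the kinetic energy and the absolute continuity of the limit. Inclusion \eqref{eq:intro_stat} then follows by taking a difference quotient. Beyond basic real analysis, the only tool is Helly's selection theorem.

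The energy bound, the use of Helly's theorem and the derivation of stability by integration in time are as in \cite{GR}, and we reprove them. Combining stability, uniform convexity and the energy balance is the classical way to obtain time regularity of energetic solutions; see \cite{MT,MR} and, for time-dependent dissipation, \cite{HM} and \cite[Section~5]{GR}. Our contribution is to run this argument at positive $\eps$, starting from states that are not stable, and to close it on the length of the path.

\subsubsection*{The assumptions}
The theorem in \cite{GR} requires $\EE$ to be quadratic or $\partial_t\EE$ to be continuous in time (condition (E6) there). For the absolute continuity of the limit it also requires $\RR$ to be autonomous or the cone to satisfy a geometric condition (condition (R5) there). We need none of these.

On the other hand, the statement in \cite{GR} needs a correction. It assumes $|\partial_t\EE|\le\omega(\EE)\gamma(t)$ with no restriction on the growth of $\omega$. The Gr\"onwall bound of \cite[Lemma~3.1]{GR} involves the inverse of a primitive of $1/\omega$, and so tacitly assumes that the comparison equation does not blow up before time $T$. Without some such condition the theorem is false, as we show by an example. We prove it when $\int^\infty\mathrm{d}r/(1+\omega(r))$ diverges and, more generally, whenever the dynamic solutions stay bounded. Since uniform convergence implies boundedness, this covers every case in which the conclusion of \cite{GR} is true.

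\subsubsection*{Summary}
Section~\ref{sec:setting} contains the hypotheses and the main result. Estimate \eqref{eq:intro_key} is proved in Section~\ref{sec:dyn}. In Section~\ref{sec:quasi} we check that differential solutions of \eqref{eq:intro_stat} are energetic, and in Section~\ref{sec:limit} we pass to the limit. The counterexample is in Section~\ref{sec:example}.

\section{Setting of the problem and main result}\label{sec:setting}

Throughout, $(X,|\cdot|)$ is a finite dimensional normed space and $\scal{\cdot}{\cdot}$ is the pairing between $X^*$ and $X$. We keep the notation and the labels of \cite{GR}.

\subsection*{Mass and viscosity}
The operators $\M,\V\colon X\to X^*$ are linear. We take $\M$ symmetric and positive definite, and $\V$ positive semidefinite but not necessarily symmetric. We write $|v|_\M^2:=\scal{\M v}{v}$ and $|v|_\V^2:=\scal{\V v}{v}$.

\subsection*{The elastic energy}
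Let $Z\subseteq X$ be a subspace with a norm $|\cdot|_Z$, and let $\piz\colon X\to Z$ be linear and onto. The energy is $\EE(t,x)=\Esh(t,\piz x)$, where $\Esh\colon[0,T]\times Z\to[0,+\infty)$ has the following properties.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} Each function $\Esh(\cdot,z)$ is absolutely continuous.
\item\label{E2} There is $\mu>0$ such that, for all $t\in[0,T]$, $z_1,z_2\in Z$ and $\theta\in[0,1]$,
\[
\Esh(t,\theta z_1+(1-\theta)z_2)\le\theta\Esh(t,z_1)+(1-\theta)\Esh(t,z_2)-\tfrac\mu2\theta(1-\theta)|z_1-z_2|_Z^2 .
\]
\item\label{E3} The differential $D_z\Esh$ exists and is continuous on $[0,T]\times Z$.
\item\label{E4} There are a continuous nondecreasing $\omega\colon[0,+\infty)\to[0,+\infty)$ and a nonnegative $\gamma\in L^1(0,T)$ such that $|\partial_t\Esh(t,z)|\le\omega(\Esh(t,z))\gamma(t)$ for a.e.\ $t$ and all $z$.
\item\label{E5} For each $R>0$ there is a nonnegative $\eta_R\in L^1(0,T)$ such that, for a.e.\ $t$, the function $\partial_t\Esh(t,\cdot)$ is $\eta_R(t)$-Lipschitz on $\{|z|_Z\le R\}$.
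\end{enumerate}

By \ref{E1} and \ref{E3}, $\EE$ is continuous. By \ref{E2} and \ref{E3},
\begin{equation}\label{eq:convex}
\EE(t,y+w)\ge\EE(t,y)+\scal{D_x\EE(t,y)}{w}+\frac\mu2|\piz w|_Z^2\qquad\text{for all }y,w\in X.
\end{equation}
If $y\in AC([0,T];X)$, then $\EE(\cdot,y(\cdot))$ is absolutely continuous and
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\EE(t,y(t))=\scal{D_x\EE(t,y(t))}{\dot y(t)}+\partial_t\EE(t,y(t))\qquad\text{for a.e. }t.
\end{equation}
Both facts follow by splitting the increment into $\EE(t,y(t))-\EE(t,y(s))$, to which \ref{E3} applies, and $\EE(t,y(s))-\EE(s,y(s))$, to which \ref{E1} and \ref{E4} apply.

\subsection*{The dissipation potential}
Let $\Rfin\colon[0,T]\times X\to[0,+\infty)$. We assume the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Each $\Rfin(t,\cdot)$ is convex and positively one-homogeneous, and vanishes at $0$.
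\item\label{R2} There are $\alpha^*\ge\alpha_*>0$ with $\alpha_*|v|\le\Rfin(t,v)\le\alpha^*|v|$ for all $t,v$.
\item\label{R3} There is a nonnegative $\rho\in L^1(0,T)$ with $|\Rfin(t,v)-\Rfin(s,v)|\le|v|\int_s^t\rho\dd\tau$ for all $s\le t$ and all $v$.
\item\label{R4} There is a nonempty closed convex cone $K\subseteq X$ such that $\RR(t,v)=\Rfin(t,v)$ for $v\in K$ and $\RR(t,v)=+\infty$ for $v\notin K$.
\end{enumerate}
Each $\Rfin(t,\cdot)$ is subadditive, hence $\alpha^*$-Lipschitz, and so $\Rfin$ is jointly continuous. Testing the definition of the convex subdifferential with $0$ and with large multiples of $v$, one finds
\begin{equation}\label{eq:subdiff}
\xi\in\partial_v\RR(t,w)\iff\scal{\xi}{v}\le\RR(t,v)\ \text{ for all }v\in X,\ \text{ and }\ \scal{\xi}{w}\ge\RR(t,w).
\end{equation}
In this case $w\in K$ and $\scal{\xi}{w}=\RR(t,w)$.

We introduce the \emph{power} needed to move the state $y$ with velocity $v$, and the \emph{stability defect} of $y$:
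\[
\PP(t,y,v):=\RR(t,v)+\scal{D_x\EE(t,y)}{v},\qquad\St(t,y):=\max_{v\in K,\ |v|\le1}\big(-\PP(t,y,v)\big)\ge0 .
\]
The function $\PP$ is continuous on $[0,T]\times X\times K$ and equals $+\infty$ elsewhere. Therefore $\PP$ is lower semicontinuous and $\St$ is continuous. By homogeneity,
\begin{equation}\label{eq:defect}
\PP(t,y,v)\ge-\St(t,y)|v|\qquad\text{for all }v\in X .
\end{equation}

\subsection*{The dynamic problem}
Given $x_0^\eps\in X$ and $x_1^\eps\in K$, a \emph{differential solution} of the dynamic problem is a function $\xeps\in W^{2,1}(0,T;X)$ that satisfies \eqref{eq:intro_dyn} almost everywhere, with $\xeps(0)=x_0^\eps$ and $\xepsd(0)=x_1^\eps$. Its kinetic energy is denoted by $k^\eps(t):=\frac{\eps^2}{2}|\xepsd(t)|_\M^2$.

\subsection*{The quasistatic problem}
A \emph{differential solution} of the quasistatic problem is a function $x\in AC([0,T];X)$ that satisfies \eqref{eq:intro_stat} almost everywhere. An initial position $x_0$ is \emph{stable} if $-D_x\EE(0,x_0)\in\partial_v\RR(0,0)$. By \eqref{eq:subdiff}, this means that $\St(0,x_0)=0$.

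\begin{defi}
The \emph{$\RR$-variation} of $x\colon[0,T]\to X$ on $[s,t]$ is the limit
\begin{equation}\label{eq:var}
V_\RR(x;s,t):=\lim\sum_{i=1}^n\RR\big(t_{i-1},x(t_i)-x(t_{i-1})\big)
\end{equation}
as the mesh of the partition $s=t_0<\dots<t_n=t$ tends to zero, with $V_\RR(x;t,t):=0$. We write $x\in BV_\RR([0,T];X)$ if $V_\RR(x;0,T)$ is finite. Such a function is an \emph{energetic solution} if, for all $t\in[0,T]$,
\begin{gather}
\EE(t,x(t))\le\EE(t,v)+\RR(t,v-x(t))\qquad\text{for all }v\in X,\tag{GS}\label{GS}\\
\EE(t,x(t))+V_\RR(x;0,t)=\EE(0,x(0))+\int_0^t\partial_t\EE(\tau,x(\tau))\dd\tau.\tag{WEB}\label{WEB}
\end{gather}
\end{defi}
We shall compute the limit \eqref{eq:var} directly whenever we need it.

\subsection*{Main result}
The parameter $\eps$ ranges over any set of positive numbers that accumulates at $0$.

\begin{thm}\label{thm:main}
Assume \ref{E1}--\ref{E5} and \ref{R1}--\ref{R4}. Let $\xeps$ be differential solutions of the dynamic problem with $x_0^\eps$ and $\eps x_1^\eps$ bounded, and suppose that
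\begin{equation}\label{B}\tag{B}
\int_0^{+\infty}\frac{\mathrm dr}{1+\omega(r)}=+\infty\qquad\text{or}\qquad\sup_\eps\max_{t\in[0,T]}|\xeps(t)|<+\infty .
\end{equation}
Then there is a sequence $\eps_j\searrow0$ such that $x_j:=x^{\eps_j}$ converges at every point of $[0,T]$ to some $x\in BV_\RR([0,T];X)$. The function $x^+$, equal to $x$ on $(0,T]$ and to $\lim_{t\searrow0}x(t)$ at $0$, is absolutely continuous on $[0,T]$, and it is both a differential and an energetic solution of the quasistatic problem. For every $\sigma\in(0,T]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $x_j\to x$ uniformly on $[\sigma,T]$;
\item\label{b} $\int_s^t\RR(\tau,\dot x_j(\tau))\dd\tau\to V_\RR(x;s,t)$ uniformly for $\sigma\le s\le t\le T$;
\item\label{c} $\eps_j|\dot x_j|_\M\to0$ uniformly on $[\sigma,T]$;
\item\label{d} $\eps_j\int_\sigma^T|\dot x_j(\tau)|_\V^2\dd\tau\to0$.
\end{enumerate}
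If $\eps x_1^\eps\to0$ and $x_0:=x(0)$ is stable, then $x=x^+$ and \ref{a}--\ref{d} hold also for $\sigma=0$. If moreover $x_0^\eps\to x_0$ and only one energetic solution starts from $x_0$, then the whole family converges.
\end{thm}

\begin{rmk}\label{rmk:compare}
The case of a stable limit position and $\eps x_1^\eps\to0$ is the main result of \cite{GR}, Theorem~2.11 there. The case of bounded data is \cite[Theorem~6.9]{GR}. The quadratic energies of \cite{GR} are
\[
\Esh(t,z)=\tfrac12\scal{\A(z-\ell(t))}{z-\ell(t)},
\]
with $\A$ symmetric and positive definite and $\ell\in AC([0,T];Z)$. They satisfy \ref{E1}--\ref{E5} with $\omega(r)=\sqrt{2r}$, so \eqref{B} is automatic for them. In general \eqref{B} is necessary along the subsequence, see Remark~\ref{rmk:necessary}.
\end{rmk}

\section{Estimates for the dynamic problem}\label{sec:dyn}

Here and in Section~\ref{sec:limit} the hypotheses of Theorem~\ref{thm:main} are in force, and $C$ denotes constants that do not depend on $\eps$ or on time. By \eqref{eq:subdiff}, for a.e.\ $t$ we have $\xepsd(t)\in K$ and
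\begin{gather}
\PP(t,\xeps(t),v)+\scal{\eps^2\M\xepsdd(t)+\eps\V\xepsd(t)}{v}\ge0\qquad\text{for all }v\in X,\label{eq:LS}\\
\dot k^\eps(t)+\eps|\xepsd(t)|_\V^2+\PP(t,\xeps(t),\xepsd(t))=0.\label{eq:power}
\end{gather}
By \eqref{eq:chain}, integration of \eqref{eq:power} gives the energy balance
\begin{equation}\label{eq:EB}
\begin{aligned}
F^\eps(t)&:=k^\eps(t)+\EE(t,\xeps(t))+\int_0^t\big(\RR(\tau,\xepsd)+\eps|\xepsd|_\V^2\big)\dd\tau\\
&\phantom{:}=F^\eps(0)+\int_0^t\partial_t\EE(\tau,\xeps)\dd\tau .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:bounds}
There is $L>0$ such that, for all $\eps$ and $t$,
\[
|\xeps(t)|\le L,\qquad\eps|\xepsd(t)|\le L,\qquad\int_0^T|\xepsd|\dd\tau\le L .
\]
\end{prop}
\begin{proof}
The numbers $F^\eps(0)$ are bounded, and $\dot F^\eps\le\omega(\EE(t,\xeps))\gamma$ by \ref{E4}. Under the second alternative in \eqref{B}, this already bounds $F^\eps$. Under the first, set $\Phi(r):=\int_0^r(1+\omega)^{-1}$. Since $\EE(t,\xeps)\le F^\eps$, we have
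\begin{equation}\label{eq:bihari}
\Phi(F^\eps(t))\le\Phi(F^\eps(0))+\int_0^t\gamma\dd\tau ,
\end{equation}
and $F^\eps$ is bounded because $\Phi(r)\to+\infty$. All terms of $F^\eps$ are nonnegative. This yields the second bound and, by \ref{R2}, the third, which implies the first.
\end{proof}

\begin{rmk}\label{rmk:necessary}
Whatever $\omega$ is, \eqref{eq:bihari} bounds $F^\eps$, and hence $\xeps$, on a short interval $[0,\sigma]$ independent of $\eps$. So any sequence that satisfies \ref{a} for every $\sigma>0$ satisfies the second alternative in \eqref{B}.
\end{rmk}

Fix $R>\|\piz\|L$ and set
\[
a(s,t):=\int_s^t\big(\rho+\|\piz\|\eta_R\big)\dd\tau .
\]
By \ref{E1} and \ref{E5}, the function $\Esh(t,\cdot)-\Esh(s,\cdot)$ has Lipschitz constant $\int_s^t\eta_R\dd\tau$ on $\{|z|_Z\le R\}$. The same number bounds its differential inside this ball. Together with \ref{R3}, this gives
\begin{equation}\label{eq:freeze}
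|\PP(t,y,v)-\PP(s,y,v)|\le a(s,t)|v|\qquad\text{for }s\le t,\ |y|\le L,\ v\in K .
\end{equation}
We can therefore freeze the time in \eqref{eq:power}, which leads to the central estimate.

\begin{lemma}[\textbf{Frozen time estimate}]\label{lem:key}
For all $\eps$ and all $0\le s\le t\le T$,
\begin{gather}
\eps|\xepsd(t)|+\int_s^t|\xepsd|\dd\tau\le C\Big(\eps|\xepsd(s)|+\St(s,\xeps(s))+a(s,t)\Big),\label{eq:key}\\
\PP\big(s,\xeps(s),\xeps(t)-\xeps(s)\big)\le k^\eps(s)+a(s,t)\int_s^t|\xepsd|\dd\tau.\label{eq:key2}
\end{gather}
\end{lemma}
\begin{proof}
Write $w:=\xeps(t)-\xeps(s)$ and $\lambda:=\int_s^t|\xepsd|\dd\tau$, and let $\theta$ be the bracket in \eqref{eq:key}. By \eqref{eq:power} and \eqref{eq:freeze},
\[
\dot k^\eps(\tau)+\PP(s,\xeps(\tau),\xepsd(\tau))\le a(s,t)|\xepsd(\tau)|\qquad\text{for a.e. }\tau\in[s,t].
\]
Integrating, we get
\[
k^\eps(t)+\EE(s,\xeps(t))-\EE(s,\xeps(s))+\int_s^t\RR(s,\xepsd(\tau))\dd\tau\le k^\eps(s)+a(s,t)\lambda .
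\]
By \eqref{eq:convex} and $w=\int_s^t\xepsd\dd\tau$, it follows that
\begin{equation}\label{eq:master}
k^\eps(t)+\frac\mu2|\piz w|_Z^2+I\le k^\eps(s)+a(s,t)\lambda,\qquad I:=\int_s^t\PP(s,\xeps(s),\xepsd(\tau))\dd\tau .
\end{equation}
We bound $I$ from below in three ways.

First, $I\ge\PP(s,\xeps(s),w)$ by Jensen's inequality and homogeneity. This proves \eqref{eq:key2}.

Second, $I\ge-\St(s,\xeps(s))\lambda$ by \eqref{eq:defect}. The sum of the first two terms in \eqref{eq:master} is thus at most $k^\eps(s)+\theta\lambda\le C\theta^2+\theta\lambda$, whence
\begin{equation}\label{eq:shape}
\eps|\xepsd(t)|+|\piz w|_Z\le C\big(\theta+\sqrt{\theta\lambda}\big).
\end{equation}

Third, $I\ge\alpha_*\lambda-C|\piz w|_Z$, by \ref{R2} and because
\[
\scal{D_x\EE(s,\xeps(s))}{w}=\scal{D_z\Esh(s,\piz\xeps(s))}{\piz w}
\]
with $\xeps(s)$ bounded. Proposition~\ref{prop:bounds} gives $k^\eps(s)\le CL\,\eps|\xepsd(s)|$ and $\lambda\le L$, so the right-hand side of \eqref{eq:master} is at most $C\theta$. Hence
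\begin{equation}\label{eq:length}
\lambda\le C\big(\theta+|\piz w|_Z\big).
\end{equation}

By \eqref{eq:shape} and \eqref{eq:length}, $\eps|\xepsd(t)|+\lambda\le C(\theta+\sqrt{\theta\lambda})$. By Young's inequality the last expression is at most $C\theta+\lambda/2$, with a larger $C$, and \eqref{eq:key} follows.
\end{proof}

\section{Differential and energetic solutions for the quasistatic problem}\label{sec:quasi}

By \eqref{eq:subdiff}, inclusion \eqref{eq:intro_stat} holds at time $t$ if and only if
\begin{equation}\label{eq:charact}
\St(t,x(t))=0\qquad\text{and}\qquad\PP(t,x(t),\dot x(t))\le0,
\end{equation}
and then $\dot x(t)\in K$ and $\PP(t,x(t),\dot x(t))=0$. We need only the easy implication between the two notions of solution.

\begin{prop}\label{prop:energetic}
A differential solution $x$ of the quasistatic problem is an energetic solution, and for all $0\le s\le t\le T$
\begin{equation}\label{eq:varint}
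V_\RR(x;s,t)=\int_s^t\RR(\tau,\dot x)\dd\tau=\EE(s,x(s))-\EE(t,x(t))+\int_s^t\partial_t\EE(\tau,x)\dd\tau .
\end{equation}
\end{prop}
\begin{proof}
By continuity $\St(t,x(t))=0$ for every $t$, and then \eqref{GS} follows from \eqref{eq:convex} and \eqref{eq:defect}. The second equality in \eqref{eq:varint} follows from $\PP(t,x,\dot x)=0$ and \eqref{eq:chain}.

For the first, take a partition of $[s,t]$. For $\tau\in[t_{i-1},t_i)$ let $\bar\tau:=t_{i-1}$, and let $\bar v(\tau)\in K$ be the mean of $\dot x$ over that interval. The sum in \eqref{eq:var} equals $\int_s^t\RR(\bar\tau,\bar v(\tau))\dd\tau$, and
\[
|\RR(\bar\tau,\bar v(\tau))-\RR(\tau,\dot x(\tau))|\le\alpha^*|\bar v(\tau)-\dot x(\tau)|+|\dot x(\tau)|\int_{\bar\tau}^\tau\rho\dd r .
\]
As the mesh tends to zero, the piecewise means of an $L^1$ function converge to it in $L^1$, so the right-hand side tends to zero in $L^1(s,t)$. This proves \eqref{eq:varint}, which contains \eqref{WEB}.
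\end{proof}

\section{Quasistatic limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: almost every time is close to equilibrium.}
By Proposition~\ref{prop:bounds} and Helly's theorem, a sequence $x_j=x^{\eps_j}$ converges everywhere to a function $x$ of bounded variation. Since $\int_0^T\eps_j|\dot x_j|\dd\tau\le L\eps_j$, we may also assume that $\eps_j\dot x_j\to0$ almost everywhere. Set
\[
\delta_j(s):=\eps_j|\dot x_j(s)|+\St(s,x_j(s)),\qquad G:=\{s\in[0,T]\mid\delta_j(s)\to0\}.
\]
If $\eps x_1^\eps\to0$ and $x(0)$ is stable, then $0\in G$.

We claim that $G$ has full measure. For $v\in K$ and $s<t$, integration of \eqref{eq:LS} gives
\[
\int_s^t\PP(\tau,x_j(\tau),v)\dd\tau\ge-\Big[\scal{\eps_j^2\M\dot x_j+\eps_j\V x_j}{v}\Big]_s^t\ge-C\eps_j|v| .
\]
By dominated convergence, $\int_s^t\PP(\tau,x(\tau),v)\dd\tau\ge0$. If $x$ is continuous at $s$, we divide by $t-s$ and let $t\searrow s$ to get $\PP(s,x(s),v)\ge0$. Hence $\St(s,x(s))=0$ outside a countable set, and the claim follows from the continuity of $\St$.

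\smallskip
\emph{Step 2: uniform convergence and absolute continuity.}
By \eqref{eq:key},
\begin{equation}\label{eq:AC}
|x(t)-x(s)|\le\limsup_{j\to+\infty}\int_s^t|\dot x_j|\dd\tau\le Ca(s,t)\qquad\text{for }s\in G,\ t\in[s,T].
\end{equation}
Let $\sigma\in G$ and $h>0$. As $G$ is dense, there is a finite set $G_h\subset G$ such that each $t\in[\sigma,T]$ is preceded by some $s\in G_h$, $s\le t$, with $a(s,t)\le h$. Then \eqref{eq:key} and \eqref{eq:AC} give
\[
\sup_{t\in[\sigma,T]}\big(\eps_j|\dot x_j(t)|+|x_j(t)-x(t)|\big)\le Ch+\max_{s\in G_h}\big(C\delta_j(s)+|x_j(s)-x(s)|\big).
\]
Letting $j\to+\infty$ and then $h\to0$, we obtain \ref{a} and \ref{c}. Property \ref{d} follows, since
\[
\eps_j\int_\sigma^T|\dot x_j|_\V^2\dd\tau\le CL\max_{[\sigma,T]}\eps_j|\dot x_j| .
\]
By the density of $G$, these three properties hold for every $\sigma>0$, and they hold for $\sigma=0$ if $0\in G$.

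In particular $x$ is continuous on $(0,T]$, and on $[0,T]$ if $0\in G$. So the bound $|x(t)-x(s)|\le Ca(s,t)$ extends to all $0<s\le t\le T$. It follows that $x^+$ is well defined and absolutely continuous on $[0,T]$, and that $x=x^+$ if $0\in G$.

\smallskip
\emph{Step 3: the limit equation.}
Let $s\in G$ and $t\in(s,T]$. We pass to the limit in \eqref{eq:key2}, using \eqref{eq:AC} and the lower semicontinuity of $\PP$:
\[
\PP\big(s,x(s),x(t)-x(s)\big)\le Ca(s,t)^2 .
\]
For a.e.\ $s$, both $x$ and $a(0,\cdot)$ are differentiable at $s$. Dividing by $t-s$ and letting $t\searrow s$, we then get $\PP(s,x(s),\dot x(s))\le0$. Since $\St(s,x(s))=0$ on $G$, conditions \eqref{eq:charact} hold almost everywhere. Thus $x^+$ is a differential solution and, by Proposition~\ref{prop:energetic}, an energetic one.

The increments of $x$ lie in $K$, as those of $x_j$ do. On $[0,T]$, the sums \eqref{eq:var} for $x$ and $x^+$ differ only in their first terms, which tend to $\RR(0,x^+(0)-x(0))<+\infty$ and to $0$, respectively. Hence $x\in BV_\RR([0,T];X)$.

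\smallskip
\emph{Step 4: the dissipation.}
Let $\sigma>0$, or $\sigma=0\in G$, so that $x=x^+$ on $[\sigma,T]$. For $\sigma\le s\le t\le T$, the balances \eqref{eq:EB} and \eqref{eq:varint} give
\begin{align*}
\int_s^t\RR(\tau,\dot x_j)\dd\tau-V_\RR(x;s,t)={}&\Big[\EE(\cdot,x)-\EE(\cdot,x_j)-k^{\eps_j}\Big]_s^t-\eps_j\int_s^t|\dot x_j|_\V^2\dd\tau\\
&+\int_s^t\big(\partial_t\EE(\tau,x_j)-\partial_t\EE(\tau,x)\big)\dd\tau .
\end{align*}
The right-hand side tends to zero uniformly in $s$ and $t$, by \ref{a}, \ref{c}, \ref{d}, \ref{E3} and \ref{E5}. This is \ref{b}.

Finally, under the last assumptions of the theorem, every sequence $\eps\to0$ has a subsequence along which \ref{a}--\ref{d} hold with the same limit $x$. So they hold for the whole family.
\end{proof}

\section{An example of blow-up}\label{sec:example}

We show that \eqref{B} cannot be removed, even for an autonomous dissipation and a coercive energy with continuous $\partial_t\EE$. The example is a ratchet: each of two coordinates in turn pushes the other forward, and the cone prevents any return.

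Let $X=Z=\R^2$ with the Euclidean norm, let $\piz$ and $\M$ be the identity, and let $\V=0$, $\Rfin(t,v)=|v|$ and $K=[0,+\infty)^2$. Put $e_n:=(1,0)$ for $n$ even and $e_n:=(0,1)$ for $n$ odd. Choose times $0<t_0<t_1<\dots<T$ and functions $\phi_n\in C_c^\infty(0,T)$ with values in $[0,1]$, pairwise disjoint supports and $\phi_n(t_n)=1$. With $r_+:=\max\{r,0\}$, define
\[
\EE(t,x):=\frac12|x|^2+\frac12\sum_{n=0}^\infty\phi_n(t)\big((6e_n-e_{n+1})\cdot x-2^n\big)_+^2 .
\]

\begin{prop}
These data, with $x_0^\eps=x_0=(1,1)$ and $x_1^\eps=0$, satisfy all the hypotheses of \cite[Theorem~2.11]{GR}, and the dynamic problem has a solution on $[0,T]$ for every $\eps>0$. However, no energetic solution on $[0,T]$ starts from $x_0$.
\end{prop}
\begin{proof}
Conditions \ref{R1}--\ref{R4} are clear. Each term of the series is convex in $x$, and only finitely many terms are nonzero when $x$ ranges over a bounded set. So \ref{E1}--\ref{E3} and \ref{E5} hold, and $\partial_t\EE$ is uniformly continuous on bounded sets, which gives (E6) of \cite{GR}. Since $\EE\ge|x|^2/2$, condition \ref{E4} holds with $\gamma=1$ and
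\[
\omega(r):=\max\big\{|\partial_t\EE(t,x)|\ \big|\ t\in[0,T],\ |x|^2\le2r\big\}.
\]
The point $x_0$ is stable because $D_x\EE(0,x_0)=(1,1)$ is nonnegative on $K$.

The dynamic problem for $U=(\xeps,\xepsd)$ has the form $\dot U+\partial\Psi(U)+B(t,U)\ni0$, where
\[
\Psi(x,v):=\eps^{-2}\RR(0,v),\qquad B(t,(x,v)):=\big(-v,\eps^{-2}D_x\EE(t,x)\big).
\]
The function $\Psi$ is convex, lower semicontinuous and finite at $U(0)$. The map $B$ is continuous, and it is globally Lipschitz in $U$ uniformly in $t$, because the supports of the $\phi_n$ are disjoint. Under these conditions a solution $U\in W^{1,2}(0,T;\R^4)$ exists \cite[Chapter~III]{Bre}.

Suppose that $x$ is an energetic solution with $x(0)=x_0$. Its $\RR$-variation is finite, so both of its coordinates are nondecreasing. We show by induction that $x(t_n)\cdot e_n\ge2^n$, which is clear for $n=0$. Let $p:=x(t_n)\cdot e_n\ge2^n$ and $q:=x(t_n)\cdot e_{n+1}$. Testing \eqref{GS} at time $t_n$ with $v=x(t_n)+he_{n+1}$ and letting $h\searrow0$, we find
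\[
0\le1+q-(6p-q-2^n)_+\le1+2q-5\cdot2^n .
\]
Thus $x(t_{n+1})\cdot e_{n+1}\ge q\ge2^{n+1}$. By monotonicity $|x(T)|\ge2^n$ for every $n$, which is absurd.
\end{proof}

\end{document}
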